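\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\veps}{\varepsilon}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ree}{\operatorname{Re}}
\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}

\begin{document}

\title{Blocks of integrable $\mathfrak{sl}(1|n)^{(1)}$-modules via odd reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

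\begin{abstract}
We give a short proof of the Gorelik--Serganova description of the blocks of integrable $\fsl(1|n)^{(1)}$-modules of positive level, using odd reflections and one positivity argument for the Casimir operator. A second argument of this kind gives their theorem on modules over simple affine vertex superalgebras.
\end{abstract}
\maketitle

\section{Introduction}
Fix integers $n\geq 2$ and $k>0$. Let $\fg=\fsl(1|n)^{(1)}$, with Cartan subalgebra $\fh$ and affine subalgebra $\fg^{\#}=\fsl_n^{(1)}$. In this paper an {\em integrable} module is a $\fg$-module of level $k$ which is integrable over $\fg^{\#}$ and is a direct sum of finite-dimensional generalized $\fh$-weight spaces. The finitely generated integrable modules form a category $\cF_k$, whose simple objects were found in~\cite{KW}, \cite{FR}. Gorelik and Serganova (\cite{GS}, 3.4.1 and 3.5.3) determined its blocks:

(a) a typical block is equivalent to the category of finite-dimensional vector spaces with a nilpotent operator;

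(b) an atypical block is equivalent to the category of finite-dimensional nilpotent representations of the quiver
\begin{equation}\label{quiver}
\cdots\ \overset{y}{\rightleftarrows}\ \underset{0}{\bullet}\ \overset{x}{\rightleftarrows}\ \underset{1}{\bullet}\ \overset{y}{\rightleftarrows}\ \underset{2}{\bullet}\ \overset{x}{\rightleftarrows}\ \cdots
\end{equation}
with the relations $xy=yx=0$.

We give a new proof of these statements (see Corollary~\ref{typ} and Theorem~\ref{atyp}).

The proof in~\cite{GS}, the only one we know, has three substantial inputs. The first is the highest weight property of simple modules from~\cite{FR}. The second is the work of Serganova~\cite{S} on the characters, composition series and flat deformations of maximal integrable quotients of Verma modules. The third is Germoni's description~\cite{Ge} of the blocks of $\fsl(1|n)$, to which the affine problem is reduced by parabolic induction. We use none of these, and no character formula. Apart from basic facts on highest weight modules and on $\fsl_n^{(1)}$, we quote only Gabriel's presentation of a length category by its Ext quiver.

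The main point is Lemma~\ref{key}: an integrable module which is a highest weight module for {\em every} set of simple roots is simple. To compare two composition factors we take the set of simple roots for which the {\em sum} of their $\rho$-shifted highest weights is dominant, and apply the Casimir operator. It follows quickly that integrable highest weight modules have length at most two. This gives the Ext quiver and the relations. Lattices in generic simple modules show that there are no other relations.

Several ideas are borrowed. Positivity arguments with the Casimir operator go back to Kac (\cite{K}, Ch.~10). They are used for superalgebras in~\cite{GK}, and in~\cite{GS}, 5.2 with a set of simple roots adapted to one weight. The length bound itself and the direction of our deformation are due to Serganova~\cite{S}. The modules $L^{\pm}$ below are the adjacent modules of~\cite{GS}, where the relations are also detected on modules of length three. Lemma~\ref{filt} is in the spirit of~\cite{C}, \cite{FR}.

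Section~\ref{vertex} is independent of the proof of (a) and (b). There we reprove the theorem of~\cite{GS} on modules over the simple affine vertex superalgebras, with one inequality in place of the character formulae of~\cite{GK}. The results of~\cite{GS} on the Duflo--Serganova functor are not discussed.

\section{Preliminaries}
Integrability over $\fg^{\#}$ is meant as in~\cite{K}, 3.6. Thus the Cartan subalgebra $\fh^{\#}$ of $\fg^{\#}$, which contains $K$ and $d$, acts diagonally (for non-diagonal $d$ see Remark~\ref{remd}). We write $M_\mu$ for a generalized weight space of $M$. As usual, we disregard the change of parity: we fix a parity function on $\fh^*$, compatible with the parity of roots, and give $M_\mu$ the parity of $\mu$.

\subsection{Roots and sets of simple roots}
The odd roots of $\fg$ can be written as $\pm\veps_i$, $i\in\ZZ$, where $\veps_{i+n}=\veps_i-\delta$ and
$$(\veps_i,\veps_j)=0\ \text{ if } i\equiv j \bmod n,\qquad (\veps_i,\veps_j)=-1\ \text{ otherwise}.$$
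The roots $\alpha_i:=\veps_i-\veps_{i+1}$ depend only on $i \bmod n$ and are the simple roots of $\fg^{\#}$. Put $Q=\sum\ZZ\alpha_i$ and $Q^+=\sum\ZZ_{\geq0}\alpha_i$.

Choose $e_i\in\fg_{\veps_i}$ and $f_i\in\fg_{-\veps_i}$ so that $h_i:=[e_i,f_i]$ satisfies $\mu(h_i)=(\mu,\veps_i)$. For all $i,j$ one has $[e_i,e_j]=[f_i,f_j]=0$ and $\fh=\fh^{\#}\oplus\CC h_j$.

The sets of simple roots with the standard positive even roots are
$$\Sigma_j=\{\veps_j,\,-\veps_{j+1}\}\cup\{\alpha_i\mid i\not\equiv j \bmod n\},\qquad j\in\ZZ.$$
The positive subalgebra $\fn_j$ is spanned by its even part $\fn_{\bar0}$, the $e_i$ with $i\leq j$ and the $f_i$ with $i>j$. We choose the Weyl vectors so that $\rho_{j-1}=\rho_j+\veps_j$. Note that $\rho_j$ is orthogonal to $\veps_j$ and $\veps_{j+1}$.

The symmetry $\veps_i\mapsto-\veps_{-i}$ reverses the sequence $(\Sigma_j)$ and exchanges the roles of the $e_i$ and the $f_i$. Hence every argument below has a {\em mirror} version.

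\subsection{Odd reflections}\label{odd}
We call an $\fh$-eigenvector {\em $j$-singular} if $\fn_j$ kills it. A module generated by a non-zero $j$-singular vector is called {\em $j$-highest}.

Let $v$ be $j$-singular of weight $\mu$. Recall that $f_jv$ is $(j-1)$-singular and that $e_jf_jv=(\mu,\veps_j)v$. So if $(\mu,\veps_j)\neq0$, then $f_jv$ and $v$ generate the same module. If $f_jv=0$, then $v$ itself is $(j-1)$-singular. In a simple module $(\mu,\veps_j)=0$ forces $f_jv=0$.

\subsection{Simple modules}
\begin{lem}\label{filt}
For each $j$, every $M\in\cF_k$ has a finite filtration with $j$-highest quotients.
\end{lem}
\begin{proof}
Let $\nu$ be a weight of $M$ and $\gamma$ a real root of $\fg^{\#}$. By $\fsl_2$-theory, $\nu+\ZZ\gamma$ contains finitely many weights, and $\nu-p\gamma$ is a weight for all integers $0\leq p\leq(\nu,\gamma)$.

Fix a weight $\mu$ and put $\alpha=\alpha_1$. Choose $m>|(\mu,\alpha)|$ such that $\mu-(m-1)\alpha$ is not a weight. Suppose that $\mu+(qm+r)\delta$ is a weight, with $q\geq 2m$ and $0\leq r<m$. Its product with $\alpha+q\delta$ is at least $m$, so $\mu-m\alpha+r\delta$ is a weight. The product of the latter with $-\alpha+r\delta$ is positive, so $\mu-(m-1)\alpha$ is a weight, a contradiction. Thus every $\delta$-string of weights is bounded above.

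Since $k>0$, each weight in a coset $\mu+Q$ is conjugate under the Weyl group to a $\fg^{\#}$-dominant one, and the dominant weights in this coset lie on finitely many $\delta$-strings. So the weights in $\mu+Q$ lie in finitely many sets $\nu-Q^+$. Consequently, for any $\mu\in\fh^*$ the set $\mu+Q^+$ contains finitely many weights.

It follows that for $v\in M$ the space $U(\fn_{\bar0})v$ is finite-dimensional, $e_iv=0$ for $i\ll0$ and $f_iv=0$ for $i\gg0$. The $e_i$ anticommute, and so do the $f_i$, so the PBW theorem gives $\dim U(\fn_j)v<\infty$. Hence $M$ is generated by a finite-dimensional $(\fh+\fn_j)$-submodule. A composition series of this submodule generates the required filtration.
\end{proof}

\subsubsection{}
In particular, a simple $L\in\cF_k$ is $j$-highest for all $j$. Denote its highest weight for $\Sigma_j$ by $\lambda_j-\rho_j$ and put $c_j:=(\lambda_j,\veps_j)$; we write $\lambda_j(L)$, $c_j(L)$ when necessary. By~\S\ref{odd},
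\begin{equation}\label{refl}
\lambda_{j-1}=\lambda_j\ \text{ if } c_j\neq0,\qquad \lambda_{j-1}=\lambda_j+\veps_j\ \text{ if } c_j=0.
\end{equation}
In both cases $(\lambda_{j-1},\veps_j)=c_j$. Integrability gives
\begin{equation}\label{dom}
(\lambda_j,\alpha_i)\in\ZZ_{>0}\ \text{ for } i\not\equiv j,\qquad (\lambda_j,\alpha_j)=c_j-c_{j+1}\in\ZZ_{\geq0}.
\end{equation}
We write $L'<_jL$ if $\lambda_j(L)-\lambda_j(L')$ is a non-zero element of $\ZZ_{\geq0}\Sigma_j$.

\begin{lem}\label{seq}
One has $c_j-c_{j+1}\geq1$ unless $c_j=c_{j+1}=0$. The set $\{j\mid c_j=0\}$ is empty or is a finite interval $[a,b]$. In particular, $\Ree c_j\to\mp\infty$ as $j\to\pm\infty$.
\end{lem}
\begin{proof}
If $c_j\neq0$, then $c_j-c_{j+1}=(\lambda_{j-1},\alpha_j)\geq1$ by~\eqref{refl} and~\eqref{dom}. If $c_j=\dots=c_{j+n}=0$, then $L$ has the same highest weight $\mu$ for $\Sigma_j$ and $\Sigma_{j+n}$. This gives $k=(\mu,\veps_j-\veps_{j+n})=0$, which is false.
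\end{proof}

\subsubsection{Definitions}
The module $L$ is {\em typical} if no $c_j$ vanishes, and {\em atypical} otherwise. By~\eqref{refl} this agrees with the usual definition. For atypical $L$ let $a=a(L)$ and $b=b(L)$ be as in the lemma. Define simple highest weight modules $L^-$ and $L^+$ by
$$\lambda_b(L^-)=\lambda_b(L)-\veps_b,\qquad \lambda_{a-1}(L^+)=\lambda_{a-1}(L)+\veps_a.$$
We will see in Corollary~\ref{chain} that they are integrable.

\section{The blocks of $\cF_k$}
\subsection{Integrable highest weight modules}
\begin{lem}\label{key}
An integrable module $V$ which is $j$-highest for every $j\in\ZZ$ is simple.
\end{lem}
\begin{proof}
Let $L$ be the simple quotient of $V$. Suppose that the maximal submodule is non-zero and let $L'$ be one of its simple subquotients. Then $L'<_jL$ for all $j$. We mark the data of $L'$ by primes. By Lemma~\ref{seq} there is $j$ such that
$$\Ree(c_j+c'_j)\ \geq\ 0\ >\ \Ree(c_{j+1}+c'_{j+1}).$$
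Together with~\eqref{dom}, this says that $\Ree(\lambda_j+\lambda'_j,\alpha)$ is non-negative for $\alpha=\veps_j$ and positive for all other $\alpha\in\Sigma_j$. The Casimir operator acts on $V$ by a scalar, so
$$(\lambda_j+\lambda'_j,\ \lambda_j-\lambda'_j)=0.$$
Therefore $\lambda_j-\lambda'_j=m\veps_j$ with $m>0$. Then $c_j=c'_j$, and~\eqref{refl} gives $\lambda_{j-1}-\lambda'_{j-1}=m\veps_j$. Since $-\veps_j\in\Sigma_{j-1}$, this contradicts $L'<_{j-1}L$.
\end{proof}

\begin{prop}\label{two}
Let $V$ be an integrable highest weight module with simple quotient $L$. If $V\neq L$, then $L$ is atypical and one of the following holds.

(i) $V$ has a $b$-singular generator $v$ with $f_bv\neq0$. In this case the maximal submodule of $V$ is $L^-$, and $L^-<_jL$ for all $j\geq b$.

(ii) $V$ has an $(a-1)$-singular generator $v$ with $e_av\neq0$. In this case the maximal submodule of $V$ is $L^+$, and $L^+<_jL$ for all $j<a$.

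In particular, $V$ has length at most two.
\end{prop}
\begin{proof}
Let $v$ be a $j$-singular generator of $V$. We claim that
\begin{align}
&V\text{ is $(j-1)$-highest, unless $L$ is atypical, $j=b$ and $f_bv\neq0$;}\label{down}\\
&V\text{ is $(j+1)$-highest, unless $L$ is atypical, $j=a-1$ and $e_av\neq0$.}\label{up}
\end{align}
By~\S\ref{odd}, for~\eqref{down} it suffices to show that $f_jv=0$ when $c_j=c_{j+1}=0$. In this case the weight of $v$ is orthogonal to $\alpha_j$ and $\fg_{\alpha_j}v=0$, so $\fg_{-\alpha_j}v=0$ by integrability. Also $f_{j+1}v=0$. As $f_j\in[\fg_{-\alpha_j},f_{j+1}]$, we get $f_jv=0$. The claim~\eqref{up} is the mirror of~\eqref{down}.

It follows that {\em an integrable module generated by a non-zero vector which is both $j$-singular and $(j-1)$-singular is simple}. Indeed, $h_j$ kills such a vector, so $a\leq j\leq b$ for the simple quotient. Descending from $j-1$ by~\eqref{down} and ascending from $j$ by~\eqref{up}, we never meet an exceptional case. So Lemma~\ref{key} applies.

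Now let $V\neq L$. By Lemma~\ref{key}, one of the two exceptional cases occurs. By symmetry assume that $v$ is $b$-singular and $f_bv\neq0$. Since $e_bf_bv=c_bv=0$, the vector $f_bv$ is both $b$-singular and $(b-1)$-singular. It generates a proper submodule $V'$, and the image of $v$ in $V/V'$ is also $b$-singular and $(b-1)$-singular. Hence $V'$ and $V/V'$ are simple, and $V'\cong L^-$. Finally, $V$ is $j$-highest for all $j\geq b$ by~\eqref{up}, so $L^-<_jL$ for these $j$.
\end{proof}

\subsubsection{}
By Lemma~\ref{filt} and Proposition~\ref{two}, all objects of $\cF_k$ have finite length. Thus $\cF_k$ is abelian, its Hom spaces are finite-dimensional, and its blocks correspond to the connected components of its Ext quiver. The contragredient duality preserves $\cF_k$ and fixes the simple objects, so $\Ext^1(L,L')\cong\Ext^1(L',L)$.

\subsection{Deformation of a highest weight}
\begin{lem}\label{deform}
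Let $L\in\cF_k$ be simple, let $c_j\neq c_{j+1}$ and put $\mu=\lambda_j-\rho_j$. There are modules $V_m\in\cF_k$, $m\geq1$, with the following properties.

(i) $(V_m)_\mu\cong\CC[u]/(u^m)$, where $h_j$ acts as $c_j+u$.

(ii) $V_m$ has a unique maximal submodule, and the quotient by it is $L$.

(iii) $V_m$ has a filtration with $m$ quotients, all isomorphic to $V_1$. The module $V_1$ has a $j$-singular generator which is killed neither by $f_j$ nor by $e_{j+1}$.
\end{lem}
\begin{proof}
Define $\omega\in\fh^*$ by $\omega(\fh^{\#})=0$ and $\omega(h_j)=1$; then $(\omega,\veps_i)=1$ for all $i$. Let $E$ be the simple $j$-highest module over $\fg\otimes\CC(u)$ with highest weight vector $v$ of weight $\mu+u\omega$. Since $c_j+u$ and $c_{j+1}+u$ are non-zero, so are $f_jv$ and $e_{j+1}v$.

The $j$-singular generator $v$ and the $(j-1)$-singular generator $f_jv$ have the same $\rho$-shifted weight $\lambda_j+u\omega$. Its product with each $\alpha_i$ is a positive integer $p_i$, by~\eqref{dom} and the assumption. Each $\alpha_i$ lies in $\Sigma_j$ or in $\Sigma_{j-1}$. Applying $(\fg_{-\alpha_i})^{p_i}$ to the corresponding generator gives a singular vector of lower weight, that is, zero. As $\fg_{-\alpha_i}$ acts locally nilpotently on $\fg$, it acts locally nilpotently on $E$. So $E$ is integrable over $\fg^{\#}$.

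Put $P=U(\fg)v$. Since $uv=(h_j-c_j)v$, this is a $\CC[u]$-submodule of $E$. It is torsion-free and its weight components are finitely generated. The components containing $v$, $f_jv$ and $e_{j+1}v$ are freely generated by these vectors. Hence $V_m:=P/u^mP$ lies in $\cF_k$ and satisfies (i) and (iii). Every proper submodule of $V_m$ meets $(V_m)_\mu$ inside $u(V_m)_\mu$, and so does the sum of all of them. This gives (ii).
\end{proof}

\begin{cor}\label{chain}
Let $L\in\cF_k$ be simple and atypical. Then $L^{\pm}$ are atypical objects of $\cF_k$, and $(L^-)^+\cong L\cong(L^+)^-$. For each $m\geq 1$ and each sign there is $V^{\pm}_m(L)\in\cF_k$ of length $2m$, with head $L$, whose composition factors are $L$ and $L^{\pm}$.
\end{cor}
\begin{proof}
Apply the lemma with $j=b$ and with $j=a-1$, and use Proposition~\ref{two} for $V_1$. This gives $V_m^{\pm}(L)$ and shows that $L^\pm\in\cF_k$. Next, $c_b(L^-)=0$, so $\lambda_{b-1}(L^-)=\lambda_b(L)$ and
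$$c_{b-1}(L^-)=(\lambda_b(L),\veps_{b-1})=(\lambda_b(L),\alpha_{b-1})>0.$$
Thus $a(L^-)=b$ and $\lambda_{b-1}((L^-)^+)=\lambda_b(L)+\veps_b=\lambda_{b-1}(L)$. The other isomorphism is the mirror of this one.
\end{proof}

\subsection{Extensions of simple modules}
\begin{lem}\label{ext}
Let $L\not\cong L'$ be simple objects of $\cF_k$. Then $\Ext^1(L,L')=\CC$ if $L$ is atypical and $L'\cong L^{\pm}$, and $\Ext^1(L,L')=0$ otherwise.
\end{lem}
\begin{proof}
By duality and Corollary~\ref{chain} the statement is symmetric in $L$ and $L'$, so we may assume that $L\not<_0L'$. Any $r\geq1$ linearly independent extension classes give a module $M$ with head $L$ and radical $(L')^{\oplus r}$. The weight space of $M$ at the $\Sigma_0$-highest weight of $L$ is one-dimensional, is killed by $\fn_0$ and generates $M$. By Proposition~\ref{two}, $r=1$, $L$ is atypical and $L'\cong L^{\pm}$. Conversely, $V_1^{\pm}(L)$ is a non-split extension.
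\end{proof}

\begin{lem}\label{self}
Let $L\in\cF_k$ be simple and $\mu=\lambda_j-\rho_j$. Let $\cF(L)$ be the category of the modules in $\cF_k$ all of whose composition factors are $L$. Then $N\mapsto N_\mu$ is a fully faithful functor from $\cF(L)$ to $\CC[h_j]$-modules. If $L$ is atypical, then $\Ext^1(L,L)=0$.
\end{lem}
\begin{proof}
The functor is exact and $\dim N_\mu$ is the length of $N$, so it is faithful. Let $\phi\colon N_\mu\to N'_\mu$ commute with $h_j$. The graph of $\phi$ is $\fh$-stable and is killed by $\fn_j$. So it generates a submodule $G\subset N\oplus N'$ whose weight space $G_\mu$ is this graph. The projection $G\to N$ is bijective on the $\mu$-weight spaces, hence is an isomorphism. Thus $G$ is the graph of a morphism which extends $\phi$.

For atypical $L$ take $j=b$. Then $\mu\pm\veps_b$ are not weights of $L$, so $h_b=[e_b,f_b]$ kills $N_\mu$. Hence $\cF(L)$ is semisimple.
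\end{proof}

\subsection{Typical blocks}
Let $z$ span the centre of $\fsl(1|n)_{\bar0}$. Modulo $\fh^{\#}$, it is a non-zero multiple of $h_j$.

\begin{cor}\label{typ}
If $L$ is typical, then $\cF(L)$ is a block of $\cF_k$. The functor $N\mapsto N_\mu$ is an equivalence from this block to the category of finite-dimensional $\CC[z]$-modules on which $z-\mu(z)$ is nilpotent.
\end{cor}
\begin{proof}
The first assertion follows from Lemma~\ref{ext}. The functor is fully faithful by Lemma~\ref{self}. The modules $V_m$ of Lemma~\ref{deform} lie in $\cF(L)$ by Proposition~\ref{two}, and they give Jordan blocks of all sizes.
\end{proof}

\begin{rem}
Take $\alpha\in\Sigma_j$. For $N\in\cF(L)$ let $N^{top}$ be the sum of the $N_\nu$ with $\mu-\nu\in\ZZ(\Sigma_j\setminus\{\alpha\})$. It is a finite-dimensional module over a copy of $\fsl(1|n)$, and all its composition factors are $L^{top}$. The proof of Lemma~\ref{self} applies to such modules as well. So for typical $L$ the functor $N\mapsto N^{top}$ is an equivalence onto the category of these modules, which is the typical block of $L^{top}$. This is the other form of (a) given in~\cite{GS}.
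\end{rem}

\subsection{Atypical blocks}
\subsubsection{}\label{gabriel}
A representation of a quiver is {\em nilpotent} if all sufficiently long paths act by zero. We use the following general theorem of Gabriel (\cite{Ga}; see also~\cite{Ge}, \S1).

{\em Let $\cA$ be an essentially small $\CC$-linear abelian category whose objects have finite length and whose Hom and $\Ext^1$ spaces are finite-dimensional. Let $\Gamma$ be the quiver whose vertices are the simple objects, with $\dim\Ext^1(L,L')$ arrows from $L$ to $L'$. Then $\cA$ is equivalent to a full subcategory of the category of finite-dimensional nilpotent representations of $\Gamma$, closed under subquotients and finite direct sums. A simple object corresponds to the one-dimensional representation at its vertex.}

\begin{thm}\label{atyp}
Every atypical block $\cA$ of $\cF_k$ is equivalent to the category of all finite-dimensional nilpotent representations of the quiver~\eqref{quiver} which satisfy $xy=yx=0$.
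\end{thm}
\begin{proof}
By Corollary~\ref{chain} and Lemma~\ref{ext}, the simple objects of $\cA$ form a sequence $L_i$, $i\in\ZZ$, with $L_i^{\pm}=L_{i\pm1}$. By Proposition~\ref{two}, for each $i$
\begin{equation}\label{order}
L_{i-1}<_jL_i\ \text{ for } j\gg0,\qquad L_{i+1}<_jL_i\ \text{ for } j\ll0.
\end{equation}
In particular, the $L_i$ are pairwise non-isomorphic. By Lemmas~\ref{ext} and~\ref{self}, the Ext quiver of $\cA$ is~\eqref{quiver}. We identify $\cA$ with a category of representations as in~\S\ref{gabriel}.

{\em The relations hold in $\cA$.} By symmetry it suffices to consider the path $p\colon i+1\to i\to i-1$. Suppose that $p$ acts non-trivially on some $N\in\cA$. Take such an $N$ of minimal dimension and a vector $w$ at the vertex $i+1$ with $pw\neq0$. By minimality, $p$ kills every proper subrepresentation, and $pN$ lies in every non-zero subrepresentation. Hence $w$ generates $N$. Moreover, a path which properly contains $p$ acts by zero, since arrows map $N$ into its radical and kill its socle.

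Let $q$ be a path with $qw\neq0$. The subrepresentation generated by $qw$ contains $pw$, so $q$ can be prolonged to a path from $i+1$ to $i-1$ which does not kill $w$. Every path from $i+1$ to $i-1$ contains $p$. So the prolonged path is $p$, and $q$ is an initial part of $p$. Therefore $N$ is uniserial with factors $L_{i+1},L_i,L_{i-1}$, listed from the head. By~\eqref{order}, $N$ is $j$-highest for $j\gg0$. It has length three, which contradicts Proposition~\ref{two}.

{\em All nilpotent representations satisfying the relations lie in $\cA$.} Fix $i$ and $m$, and let $x$, say, label the arrows between $i-1$ and $i$. The representation $V_m^-(L_i)$ has dimension $2m$, is supported at $i-1$ and $i$, and is generated by a vector $w_-$ at the vertex $i$. So it has the basis $x^sw_-$, $0\leq s<2m$. Likewise $V_m^+(L_i)$ has a basis $y^sw_+$, $0\leq s<2m$. The vector $w=w_-+w_+$ generates a subrepresentation $P_{i,m}\in\cA$ of their direct sum, with the basis
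$$w,\qquad x^sw,\quad y^sw\qquad(0<s<2m).$$
This is the free representation on one generator at $i$, subject to the relations $xy=yx=x^{2m}=y^{2m}=0$. Every finite-dimensional nilpotent representation with $xy=yx=0$ is a quotient of a finite direct sum of the $P_{i,m}$, so it lies in $\cA$.
\end{proof}

\begin{cor}
The modules with diagonal action of $\fh$ in a typical block are semisimple. In an atypical block they correspond, after rescaling the arrows, to the representations with $xy=yx=x^2+y^2=0$.
\end{cor}
\begin{proof}
The first assertion is clear from Corollary~\ref{typ}. The nilpotent part $\tau$ of $h_0$ is an endomorphism of the identity functor, and it vanishes exactly when $\fh$ acts diagonally. By naturality, $\tau$ acts at the vertex $i$ as $\phi_i(x^2)+\psi_i(y^2)$, where $\phi_i,\psi_i$ are power series without constant terms. Their linear coefficients are non-zero, because $\tau=u\neq0$ on $V_2^{\pm}(L_i)$. So $\tau=0$ implies $x^3=y^3=0$, and is equivalent to the relations $\phi_i'(0)x^2+\psi_i'(0)y^2=0$. Now rescale one arrow on each edge, moving away from the vertex $0$.
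\end{proof}

\begin{rem}\label{remd}
If $d$ is allowed to have Jordan blocks, its nilpotent part commutes with $\fg$. The resulting category is that of pairs consisting of an object of $\cF_k$ and a nilpotent endomorphism of it, so it is also described by the results above. In that category every simple module has a self-extension. This is why (a) and (b) must be read with diagonal $d$.
\end{rem}

\section{Simple affine vertex superalgebras}\label{vertex}
\subsection{The subalgebra $\fg^{\#}$}
Now let $\fg$ be the affinization of a finite-dimensional superalgebra $\dot\fg$, and let $\fg^{\#}$ be the affinization of the simple subalgebra $\dot\fg^{\#}\subset\dot\fg_{\bar 0}$ chosen in~\cite{GS}, 6.2:
\begin{itemize}
\item $\fsl_n$ for $\fsl(m|n)$ with $m<n$ and for $\fgl(n|n)$, where $n\geq2$;
\item $\mathfrak{sp}_n$ for $\osp(m|n)$ with $m\leq n$, and $\fso_m$ for $\osp(m|n)$ with $m>n$;
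\item $B_3$ for $F(4)$ and $G_2$ for $G(3)$;
\item the first $A_1$ for $D(2,1,a)$, where the even roots have square lengths in the ratio $1:a:-1-a$, and $-1<a<0$ or $a\notin\mathbb Q$.
\end{itemize}
We regard $\osp(4|2)$ as $D(2,1,-\frac12)$. The form is normalized by $(\theta,\theta)=2$ for the highest root $\theta$ of $\dot\fg^{\#}$.

\subsubsection{}\label{facts}
Let $\nu^{\#}$ denote the orthogonal projection of $\nu$ to the span of the roots of $\dot\fg^{\#}$. We need three properties of the root system of $\dot\fg$; for $D(2,1,a)$ we assume here that $-1<a<0$.

(i) One has $(\nu,\nu)\leq(\nu^{\#},\nu^{\#})$ for $\nu$ in the root lattice.

(ii) For each root $\gamma$, the vector $\gamma^{\#}$ lies in the convex hull of the roots of $\dot\fg^{\#}$.

(iii) Unless $\dot\fg=\osp(2r+1|2r)$, there is a set of simple roots such that $(\rho,\gamma)\leq h^\vee$ whenever $\gamma$ is a root or zero.

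The first two are read off from the lists of roots. For (iii) it suffices that the simple roots and the highest root $\theta'$ of $\dot\fg$ have non-negative square lengths, since then
$$(\rho,\gamma)\leq(\rho,\theta')\leq\tfrac12(\theta'+2\rho,\theta')=h^\vee.$$
For the classical series let $\xi_1,\dots,\xi_p$ be the standard coordinates of $\dot\fg^{\#}$ and $\eta_1,\dots,\eta_q$ the other ones, so that $p\geq q$. Take the simple roots given by the ordering $\xi_1,\eta_1,\dots,\xi_q,\eta_q,\xi_{q+1},\dots,\xi_p$. In the exceptional cases apply the odd reflection to the distinguished set of simple roots. Then $\theta'$ is isotropic, and each simple root is isotropic or is a root of $\dot\fg^{\#}$.

\subsection{Integrable quotients of the vacuum module}
Let $k\neq-h^\vee$ be a positive integer. Denote by $V^k$ the vacuum module of level $k$ and by $V_k$ its simple quotient. Both are vertex superalgebras.

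\begin{prop}\label{vac}
A non-zero $\fg^{\#}$-integrable quotient $V$ of $V^k$ is simple.
\end{prop}
\begin{proof}
Let $I$ be a non-zero proper submodule and $I_s$ its non-zero component of lowest degree. Then $s\geq1$, and $I_s$ is a finite-dimensional $\dot\fg$-module killed by $t\dot\fg[t]$. Let $\mu$ be the weight of a singular vector in $I_s$. The Sugawara formula gives
\begin{equation}\label{sug}
2s(k+h^\vee)=(\mu,\mu)+2(\rho,\mu).
\end{equation}
(For $\fgl(n|n)$ that formula has an extra term, quadratic in the modes of the identity matrix, which kills $I_s$.) For $D(2,1,a)$, equation~\eqref{sug} is linear in $a$ with rational coefficients. If it holds for some $a\notin\mathbb Q$, it holds for $a=-\frac12$, so we may use~\S\ref{facts} in this case too.

For a root $\gamma$ of $\dot\fg^{\#}$ we have $\fg_{\delta-\gamma}I_s=0$, so $(\mu,\gamma)\leq k$ by integrability. By the PBW theorem, $\mu=\gamma_1+\dots+\gamma_s$, where each $\gamma_i$ is a root of $\dot\fg$ or zero. Now (i)--(iii) give
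$$(\mu,\mu)\leq\sum_i(\mu^{\#},\gamma_i^{\#})\leq sk,\qquad (\rho,\mu)\leq sh^\vee.$$
This contradicts~\eqref{sug}.

It remains to treat $\osp(2r+1|2r)$. Here $h^\vee=-\kappa$, where $\kappa=(\xi_i,\xi_i)$ equals $2$ for $r=1$ and $1$ for $r>1$. Use the ordering $\xi_1,\eta_1,\dots,\xi_r,\eta_r$ and write $\mu=\sum a_i\xi_i+\sum b_i\eta_i$. Then \eqref{sug} becomes
$$2s(k-\kappa)=\kappa\sum\bigl(a_i(a_i-1)-b_i(b_i+1)\bigr)\leq(\nu,\mu^{\#}),$$
where $\nu=\sum\max(a_i-1,0)\xi_i$. If $k>\kappa$, the dominant weight $\nu$ satisfies $(\nu,\theta)\leq k-\kappa$. By (ii) the right-hand side is then at most $s(k-\kappa)$, a contradiction. If $k<\kappa$, then $r=k=1$, and the bound $(\mu,\theta)\leq1$, valid for all weights of $I_s$, shows that $\fso_3$ acts trivially on $I_s$. Then so does $\dot\fg$, and $\mu=0$ contradicts~\eqref{sug}.
\end{proof}

\subsection{Modules over $V_k$}
The $V^k$-modules are the restricted modules of level $k$ over $\dot\fg[t^{\pm1}]\oplus\CC K$. We use the following known fact about affine Lie algebras (\cite{FZ}, Thm.~3.1.3; \cite{DLM}, \S3). A restricted $[\fg^{\#},\fg^{\#}]$-module of level $k$ is integrable if and only if the field $e_\theta(w)^{k+1}$ acts on it by zero, and it is then a direct sum of simple integrable highest weight modules.

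\begin{thm}[\cite{GS}, 6.3.1]
Assume that $V_k$ is integrable over $\fg^{\#}$. Then a $V^k$-module is a $V_k$-module if and only if it is integrable over $\fg^{\#}$.
\end{thm}
\begin{proof}
Let $V$ be the quotient of $V^k$ by the ideal generated by $(e_\theta t^{-1})^{k+1}|0\rangle$. The $V$-modules are the $V^k$-modules killed by $e_\theta(w)^{k+1}$, that is, the $\fg^{\#}$-integrable ones. In particular $V$ is integrable, and $V\neq0$ because $V_k$ is a $V$-module. By Proposition~\ref{vac}, $V=V_k$.
\end{proof}

For $\fg=\fsl(1|n)^{(1)}$ the assumption holds for every integer $k>0$, see~\cite{KW}.

\begin{cor}
For $\fg=\fsl(1|n)^{(1)}$ the irreducible positive energy $V_k$-modules are the simple objects of $\cF_k$, viewed as $[\fg,\fg]$-modules.
\end{cor}
\begin{proof}
The simple objects of $\cF_k$ are such modules by Lemma~\ref{filt} and the theorem. Conversely, the top component $E$ of an irreducible positive energy $V_k$-module $N$ is a simple $\fsl(1|n)$-module which is locally finite over $\fsl_n$. It is finitely generated over $\fgl_n$, so it has a simple $\fgl_n$-quotient $E_0$. The centre of $\fgl_n$ acts on $E_0$ by scalars, so $\dim E_0<\infty$. Since $E$ embeds in the module coinduced from $E_0$, it is finite-dimensional. Hence $N$ is an integrable highest weight module.
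\end{proof}

\end{document}
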